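\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Indecomposable Frobenius push-forwards]
{Hypersurface singularities whose Frobenius push-forwards are all indecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
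\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We disprove Schoutens's conjecture that Frobenius push-forwards over a complete
local ring eventually decompose. For a general hypersurface singularity $R$ of
given multiplicity and of dimension at least two, either $R$ is $F$-pure or
$F^e_*R$ is indecomposable for every $e$. If the multiplicity is large, then
$F^e_*M$ has at most $\rank M$ indecomposable summands for every torsion-free
module $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of positive characteristic $p$.
Consider a complete local domain $R$ of dimension $d\geq 1$ with coefficient
field $k$, and a finitely generated torsion-free $R$-module $M\neq 0$.
The Frobenius push-forward $F^e_*M$ has rank $p^{ed}\rank M$.
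Is the statement $(*)$ below always true?

\begin{enumerate}
\item[$(*)$] $F^e_*M$ is decomposable for some $e\in\mathbb Z_{>0}$.
\end{enumerate}

Hochster \cite{Hochster} proved $(*)$ for $d=1$. It holds for $M=R$ if $R$ is
$F$-pure. It also holds for completions of graded modules, since one can sort
the degrees modulo $p^e$. Further cases were obtained in
\cite{Yao}, \cite{HY} and \cite{Sch2}. Schoutens \cite{Sch1} conjectured that
$(*)$ always holds, and showed that this would give small Cohen--Macaulay
modules in dimension three (see also \cite[Section~2]{Sch2}).
Our first result gives counterexamples in every characteristic and in every
dimension $d\geq 2$.

\begin{thm}[Theorem~\ref{main1}]\label{0main1}
Let $d\geq 2$ and $m\geq d+2$. Set
$$R:=k[[x_0,\dots,x_d]]/(f),\qquad f=f_m+f_{m+1}+f_{m+2}+\cdots,$$
where $f_i$ is a form of degree $i$ and $f_m$ defines a smooth hypersurface in
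$\PP^d$. Suppose that one of these two conditions is satisfied.
\begin{itemize}
\item $f_{m+1}\notin(f_m,\partial_0f_m,\dots,\partial_df_m)$ and
$(m,p)\neq(d+2,2)$.
\item $f_{m+1}$ is general.
\end{itemize}
Then $F^e_*R$ is indecomposable for every $e\in\mathbb Z_{>0}$.
\end{thm}

The bound on $m$ cannot be improved. In fact, we get a complete answer for
general hypersurfaces.

\begin{cor}[Corollary~\ref{dichotomy}]\label{0dichotomy}
Let $R$ be a general hypersurface singularity of dimension $d\geq 2$ and
multiplicity $m$. Then some $F^e_*R$ is decomposable if and only if $R$ is
$F$-pure, and this happens if and only if $m\leq d+1$.
\end{cor}

For the application to Cohen--Macaulay modules, it is enough to have one module
which keeps decomposing. This leads to a second statement.

\begin{enumerate}
\item[$(**)$] For some finitely generated torsion-free $R$-module $M$, the
number of indecomposable summands of $F^e_*M$ is unbounded as $e\to\infty$.
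\end{enumerate}

This fails as well, even for surfaces.

\begin{thm}[Theorem~\ref{main2}]\label{0main2}
Let $R=k[[x_0,\dots,x_d]]/(f_m+f_{m+1}+\cdots)$, where $d\geq 2$, the form $f_m$
defines a smooth hypersurface and
$f_{m+1}\notin(f_m,\partial_0f_m,\dots,\partial_df_m)$.
Suppose that $m\geq 2d+1$ and $(m,p)\neq(5,2)$. Let $M$ be a finitely generated
torsion-free $R$-module. Then the rank of every direct summand of $F^e_*M$ is
divisible by $p^{ed}$. In particular, $F^e_*M$ has at most $\rank M$
indecomposable summands.
\end{thm}

\begin{cor}[Corollary~\ref{extension}]\label{0extension}
Every complete local domain of dimension at least two with coefficient field
$k$ has a finite extension domain for which $(**)$ is false.
\end{cor}

\begin{rem}
If $m\geq 4$ is prime to $p$, then
$$f=x_0^m+\cdots+x_d^m+x_0^2x_1^2x_2^{m-3}$$
satisfies the conditions on $f_m$ and $f_{m+1}$ in Theorem~\ref{0main2} and in
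the first case of Theorem~\ref{0main1}. For instance, all the Frobenius
push-forwards of
$$k[[x,y,z]]/(x^4+y^4+z^4+x^2y^2z)$$
are indecomposable when $p$ is odd. For $p=2$ one can use
$x^5+y^5+z^5+x^2y^2z^2$. If the last monomial is deleted, then the ring becomes
graded and $F^e_*R$ has at least $p^e$ summands.
\end{rem}

{\bf Proofs of Theorem~\ref{0main1} and Theorem~\ref{0main2}:}
Here is an outline. Put $q:=p^e$. A direct summand of $F^e_*M$ is given by an
idempotent $\ep\in\End_{R^q}(M)$. Let $Y\to\Spec R$ be the blow-up of the closed
point and let $E$ be its exceptional divisor. Both proofs rest on the twisted
normal sequence
$$0\to T_E(1)\to T_Y(-E)|_E\to\MO_E\to 0,$$
whose class $\theta\in H^1(E,T_E(1))$ is determined by $f_{m+1}$.

(1) For $M=R$, the negativity of $T_E$ forces $\ep$ to preserve the powers of
the ideal of $E$, and to act on the $i$-th graded piece by a constant
$c_i\in\{0,1\}$. If $\ep$ is non-trivial, then $c_i\neq c_{i+1}$ for some $i$.
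This makes $\theta$ a coboundary in a sheaf of differential operators. A
vanishing theorem for symbols of order at least two then gives a contradiction.

(2) An arbitrary module $M$ has no obvious filtration preserved by $\ep$.
We look instead at the characteristic polynomials of the operators
$\ep z_1\ep z_2\cdots\ep z_s$, where the $z_i$ are jets of functions. Their
coefficients are sections of vector bundles on $Y$ which do not depend on $M$.
For $m\geq 2d+1$ the bundle $T_Y(-E)|_E$ is negative, so these sections vanish
along $E$. Shirshov's theorem then provides a lattice on whose composition
factors $\ep$ commutes with all functions, and the divisibility follows.

{\bf Related results:}
(1) Yao \cite{Yao} proves $(*)$ for $d=2$ when $R$ has a strongly $F$-regular
finite extension. Hochster and Yao \cite{HY} obtain splitting results in higher
dimension and in the multigraded case. Schoutens \cite{Sch2} obtains splittings
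from derivations $D$ with $D^p=D$.

(2) Mallory \cite{Mallory} uses the vanishing of sections of
$(\Sym^l\Omega_E)^\vee(-1)$ to exclude differential operators of negative degree
on graded rings. The first step in our proof of Theorem~\ref{0main1} is a
filtered form of this idea. The strong semistability of $T_E$ is due to Noma
\cite{Noma} when $\Pic E\simeq\mathbb Z$. We include a proof which also covers
surfaces of higher Picard number.

(3) Counterexamples to the small Cohen--Macaulay conjecture have recently been
announced in characteristic zero; see the survey \cite{Anghel}. Our
hypersurfaces are Cohen--Macaulay, so they concern the Frobenius method and not
that conjecture itself.

\section{Preliminaries}

\subsection{Notation}

The field $k$ is algebraically closed of characteristic $p>0$, the letter $F$
denotes the absolute Frobenius morphism, and $q:=p^e$. Modules over complete
local rings are finitely generated. By the Krull--Schmidt theorem, such a module
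has a well-defined number of indecomposable summands.

For a domain $R$, the $R$-module $F^e_*M$ is identified with the $R^q$-module
$M$. Thus its direct summands are the images of the idempotents of
$\End_{R^q}(M)$.

For a vector bundle $\MF$, we set $\Gamma^l\MF:=(\Sym^l(\MF^\vee))^\vee$.
This is the bundle of symmetric tensors in $\MF^{\otimes l}$.

\subsection{Slopes}

Let $E$ be a smooth projective variety with an ample divisor $A$. For a vector
bundle $\MF$ on $E$, put
$$L_{\max}(\MF):=\lim_{e\to\infty}\mu_{\max}(F^{e*}\MF)/p^e,$$
where slopes are computed with respect to $A$. We call $\MF$ {\em strongly
semistable} if every $F^{e*}\MF$ is semistable. In that case
$L_{\max}(\MF)=\mu(\MF)$.

The condition $L_{\max}<0$ passes to subbundles and to extensions, and it
implies $H^0=0$. We also use the following results.

\begin{thm}[Langer, Ramanan--Ramanathan]\label{slopes}
Let $\MF$ and $\MG$ be vector bundles on $E$.
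\begin{enumerate}
\item $L_{\max}(\MF)=\mu_{\max}(F^{e*}\MF)/p^e$ for $e\gg 0$.
\item $L_{\max}(\MF\otimes\MG)=L_{\max}(\MF)+L_{\max}(\MG)$.
\item $L_{\max}(\Sym^l\MF)=l\,L_{\max}(\MF)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Theorem~2.7]{Langer1}. The statements (2) and (3) are deduced
from (1) and \cite{RR} in \cite[Section~2.1]{Langer2}.
\end{proof}

\subsection{Differential operators}\label{diffop}

Let $L$ and $L'$ be line bundles on a smooth variety $E$. Let $\MD$ be the sheaf
of differential operators from $L$ to $L'$, filtered by the order. The symbol
gives an isomorphism
$$\MD^{\leq l}/\MD^{\leq l-1}\simeq\Gamma^lT_E\otimes L'\otimes L^{-1}.$$
Every $\MO_E^q$-linear map $L\to L'$ is a differential operator. Conversely, an
operator of order less than $q$ is $\MO_E^q$-linear.

\subsection{Algebras of matrices}

\begin{thm}[Shirshov]\label{Shirshov}
Let $C$ be a subring of a field $K$. Let $B$ be a $C$-subalgebra of a matrix
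algebra over $K$, generated by finitely many elements. If every word in these
generators is integral over $C$, then $B$ is a finitely generated $C$-module.
\end{thm}

\begin{proof}
The algebra $B$ satisfies a standard polynomial identity, so this is a case of
Shirshov's theorem \cite[Section~4.2]{Rowen}.
\end{proof}

\begin{lem}[Wedderburn]\label{Wedderburn}
In a finite-dimensional algebra over a field, a two-sided ideal which is spanned
by nilpotent elements is nilpotent.
\end{lem}

\begin{proof}
We may extend the field to its algebraic closure. An ideal which is not
nilpotent maps onto a full matrix algebra. The latter is not spanned by matrices
of trace zero.
\end{proof}

\section{Basic properties of the exceptional divisor}

This section collects the geometric facts used in the main theorems.

\begin{nota}\label{setting}
Let $d\geq 2$, $n:=d-1$ and $m\geq d+2$. Let $R=k[[x_0,\dots,x_d]]/(f)$ with
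$f=f_m+f_{m+1}+\cdots$, and suppose that
$$E:=\{f_m=0\}\subset\PP:=\PP^d$$
is smooth. Set $J:=(f_m,\partial_0f_m,\dots,\partial_df_m)$. The canonical bundle
$\omega_E\simeq\MO_E(m-d-1)$ is ample.

The associated graded ring of $R$ is a domain, hence so is $R$. Let
$Y\to\Spec R$ be the blow-up of the closed point. Its exceptional divisor is
$E$, which is smooth, Cartier, and contains all the closed points of $Y$.
Therefore $Y$ is regular, and $R$ is a normal isolated singularity. For
$I:=\MO_Y(-E)$ we have $I^i/I^{i+1}\simeq\MO_E(i)$ for all $i\in\mathbb Z$.

Since $Y$ is regular and $F$-finite, $\Omega_Y:=\Omega_{Y/k}$ is locally free of
rank $d$. Let $T_Y$ be its dual and set $W:=T_Y(-E)|_E$. The normal sequence of
$E\subset Y$ gives
\begin{equation}\label{W}
0\to T_E(1)\to W\to\MO_E\to 0.
\end{equation}
We write $\theta\in H^1(E,T_E(1))$ for its class.
\end{nota}

We begin by computing $\theta$.

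\begin{lem}\label{theta}
In Notation~\ref{setting}, fix $f_m$.
\begin{enumerate}
\item The class $\theta$ is a linear function of $f_{m+1}$, and this linear map
has rank at least two.
\item If $f_{m+1}\notin J$ and $(d,m,p)\neq(2,4,2)$, then $\theta\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chart $t=x_0$, $u_i=x_i/x_0$, the equation of $Y$ is
$$f_m(1,u)+tf_{m+1}(1,u)+t^2(\cdots)=0.$$
Hence $T_Y|_E$ is the kernel of
$$T_\PP|_E\oplus\MO_E(-1)\to\MO_E(m),\qquad(v,c)\mapsto v(f_m)+cf_{m+1}.$$
It follows that $\theta=-\delta(f_{m+1})$, where $\delta$ is the connecting map
of
$$0\to T_E(1)\to T_\PP(1)|_E\to\MO_E(m+1)\to 0.$$
The kernel of $\delta$ is the image of $H^0(E,T_\PP(1)|_E)$. The sections which
come from $\PP$ are the $\sum a_i\partial_i$ with quadrics $a_i$, and they map
onto $(J/(f_m))_{m+1}$. The cokernel of
$H^0(\PP,T_\PP(1))\to H^0(E,T_\PP(1)|_E)$ embeds in $H^1(\PP,T_\PP(1-m))$.
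This group is zero unless $(d,m)=(2,4)$, where it has dimension one.

This proves (2) for $(d,m)\neq(2,4)$. Suppose that $(d,m)=(2,4)$ and $p$ is odd.
Then $T_E(1)\simeq\MO_E$ has a section $\sigma\neq 0$. If $\sigma$ were the
restriction of $\sum a_i\partial_i$, then after subtracting a multiple of the
Euler field we would have $\sum a_i\partial_if_4=0$. The cubics $\partial_if_4$
form a regular sequence, so the quadrics $a_i$ would vanish, which is absurd.
Thus $H^0(E,T_\PP(1)|_E)$ is spanned by $\sigma$ and the sections coming from
$\PP$. As $\sigma$ maps to zero in $\MO_E(5)$, we get (2) in this case too.

It remains to bound the rank of $\delta$. If $d=2$, then
$h^0(\MO_E(m+1))\geq 18$ and $h^0(T_\PP(1)|_E)\leq 16$. If $d\geq 3$, then
$\binom{m+1+d}{d}\geq\binom{2d+3}{3}$, so the rank is at least
$$\binom{2d+3}{3}-(d+1)-(d+1)\binom{d+2}{2}=\frac{(d+1)(5d^2+7d-6)}{6}\geq 2.
\qedhere$$
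\end{proof}

The next two lemmas follow the approach of \cite{Noma}.

\begin{lem}\label{forms}
In Notation~\ref{setting}, let $1\leq r\leq n-1$, $e\geq 0$ and $s<rq$. Then
$$H^0(E,(F^{e*}\Omega_E^r)(s))=0.$$
\end{lem}

\begin{proof}
The conormal sequence of $E\subset\PP$ yields an exact sequence
$$0\to\MO_E(-rm)\to\cdots\to\Omega_\PP^{r-1}|_E(-m)\to\Omega_\PP^r|_E
\to\Omega_E^r\to 0.$$
So it is enough to prove, for $0\leq j\leq r$, that
$$H^j(E,\MF_j)=0,\qquad\MF_j:=(F^{e*}\Omega_\PP^{r-j})|_E(s-jmq).$$
By the Koszul complex on $\PP$, the bundle $\MF_j$ has a right resolution whose
$i$-th term $C^i$, for $0\leq i\leq r-j$, is a direct sum of copies of
$\MO_E(s-jmq-(r-j-i)q)$. If $i<j$, then $H^{j-i}(E,C^i)=0$ because $0<j-i<n$.
If $i=j$, then the twist is $s-rq-j(m-2)q<0$, so $H^0(E,C^j)=0$.
\end{proof}

\begin{lem}\label{semistable}
In Notation~\ref{setting}, the bundle $T_E$ is strongly semistable with respect
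to some ample divisor $A$.
\end{lem}

\begin{proof}
We work with $\Omega_E$. There is nothing to prove if $n=1$.

If $n\geq 3$, then $\Pic E$ is generated by $\MO_E(1)$, by the
Grothendieck--Lefschetz theorem. By Lemma~\ref{forms}, a subsheaf of
$F^{e*}\Omega_E$ of rank $r$ with $0<r<n$ has negative degree. Since
$\deg\Omega_E>0$, we can take $A=\MO_E(1)$.

Let $n=2$, and suppose that some $F^{e*}\Omega_E$ is unstable with respect to
$H:=\MO_E(1)$. We get an exact sequence
$$0\to\MO_E(D_1)\to F^{e*}\Omega_E\to I_Z(D_2)\to 0$$
with $Z$ finite and $\Delta\cdot H>0$, where $\Delta:=D_1-D_2$. If $\Delta$ were
pseudo-effective, then $2D_1\sim\Delta+qK_E$ would be big. Then
$\MO_E(p^cD_1)\subset F^{(e+c)*}\Omega_E$ would have a non-zero section for
$c\gg 0$, contrary to Lemma~\ref{forms}. Hence $\Delta\cdot H'<0$ for some ample
divisor $H'$, and a positive combination $A$ of $H$ and $H'$ satisfies
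$\Delta\cdot A=0$. For every $c\geq 0$, the bundle $F^{(e+c)*}\Omega_E$ is now an
extension of two torsion-free sheaves of rank one with the same $A$-degree.
Thus $\Omega_E$ is strongly semistable with respect to $A$.
\end{proof}

From now on, slopes on $E$ are taken with respect to this $A$ and are normalized
by $\mu(\MO_E(1))=1$. Theorem~\ref{slopes} gives
\begin{equation}\label{slope-T}
L_{\max}(T_E^{\otimes l}(j))=j-\frac{l(m-d-1)}{n}.
\end{equation}
For $j=1$ and small $l$ this number need not be negative, and we need a direct
computation.

\begin{lem}\label{symbols}
In Notation~\ref{setting}, we have $H^0(E,(\Gamma^lT_E)(1))=0$ for all $l\geq 2$,
except possibly when $(m,p)=(d+2,2)$ and $l=n$. In that case the dimension is at
most one.
\end{lem}

\begin{proof}
By (\ref{slope-T}), we may suppose $2\leq l\leq n$. Put $a:=l-1\leq d-2$ and
$$\MG_j:=T_\PP^{\otimes a}\otimes({\textstyle\bigwedge^{j+2}}T_\PP)(1-(j+1)m)
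\qquad(0\leq j\leq d-2).$$
The Koszul complex of the surjection $T_\PP|_E\to\MO_E(m)$ gives an exact
sequence
$$0\to\MG_{d-2}|_E\to\cdots\to\MG_0|_E\to
T_\PP^{\otimes a}|_E\otimes T_E(1)\to 0.$$

The bundle $\Omega_\PP^r$ is $(r+1)$-regular, and regularity is subadditive for
tensor products of vector bundles on $\PP$. Hence
$\Omega_\PP^{\otimes a}\otimes\Omega_\PP^{j+2}$ is $(2a+j+3)$-regular. By Serre
duality,
\begin{align*}
H^j(\PP,\MG_j)&=0&&\text{if }(j+1)(m-2)\geq 2a+3,\\
H^{j+1}(\PP,\MG_j(-m))&=0&&\text{if }(j+2)(m-2)\geq 2a+2.
\end{align*}
As $m-2\geq d\geq a+2$, the first inequality holds for $j\geq 1$ and the second
for $j\geq 0$. So $H^j(E,\MG_j|_E)=0$ for $j\geq 1$, and $H^0(\PP,\MG_0)$ maps
onto $H^0(E,T_\PP^{\otimes a}|_E\otimes T_E(1))$. Setting $b:=l+1\leq d$, we
obtain
$$h^0(E,T_E^{\otimes l}(1))\leq h^0(\PP,\MG_0)
\leq h^0(\PP,T_\PP^{\otimes b}(1-m)).$$

The $b$-th tensor power of the Euler sequence is a left resolution of
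$T_\PP^{\otimes b}(-d-1)$ of length $b$. Its terms are sums of negative line
bundles, and the last one is $\MO_\PP(-d-1)$. Therefore
$h^0(\PP,T_\PP^{\otimes b}(-d-1))$ is zero for $b<d$ and is at most one for
$b=d$. In both cases $T_\PP^{\otimes b}(s)$ has no non-zero section for
$s<-d-1$, since multiplication by forms would produce two independent sections
in degree $-d-1$.

Thus $H^0(E,T_E^{\otimes l}(1))=0$ unless $l=n$ and $m=d+2$. In that case the
space is spanned by the alternating tensor which generates
$(\bigwedge^nT_E)(1)\simeq\MO_E$. This tensor is not symmetric when $p$ is odd.
\end{proof}

Let $\MD_i$ be the sheaf of differential operators from $\MO_E(i)$ to
$\MO_E(i+1)$. We define $V_i\subset H^1(E,T_E(1))$ to be the image of the
connecting map of
$$0\to T_E(1)\to\MD_i/\MD_i^{\leq 0}\to\MD_i/\MD_i^{\leq 1}\to 0.$$
These subspaces depend only on $f_m$.

\begin{lem}\label{Vi}
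If $(m,p)\neq(d+2,2)$, then $V_i=0$ for all $i\in\mathbb Z$. In any case,
$\dim V_i\leq 1$ and there are only finitely many distinct $V_i$.
\end{lem}

\begin{proof}
By Lemma~\ref{symbols}, the space $H^0(E,\MD_i/\MD_i^{\leq 1})$ equals
$H^0(E,\MD_i^{\leq n}/\MD_i^{\leq 1})$. It has dimension at most one, and it
vanishes if $(m,p)\neq(d+2,2)$. In particular, $V_i$ can be computed from
$\MD_i^{\leq n}$.

Choose $c$ with $p^c>n$. Operators of order at most $n$ commute with the
transition functions of $\MO_E(p^c)$. This gives an isomorphism
$\MD_i^{\leq n}\simeq\MD_{i+p^c}^{\leq n}$ which preserves orders and symbols.
Hence $V_i=V_{i+p^c}$.
\end{proof}

\section{Indecomposability of $F^e_*R$}

We can now prove the first main result.

\begin{thm}\label{main1}
In Notation~\ref{setting}, suppose that one of these two conditions is
satisfied.
\begin{itemize}
\item $f_{m+1}\notin J$ and $(m,p)\neq(d+2,2)$.
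\item $f_{m+1}$ lies outside a certain finite union of proper linear subspaces,
which depends only on $f_m$.
\end{itemize}
Then $F^e_*R$ is indecomposable for every $e\in\mathbb Z_{>0}$.
\end{thm}

\begin{proof}
For the subspaces in the second condition we take the preimages of the $V_i$
under $f_{m+1}\mapsto\theta$. They are proper and finite in number, by
Lemma~\ref{theta}(1) and Lemma~\ref{Vi}. Under the first condition,
$\theta\neq 0$ and all the $V_i$ vanish. So in both cases
\begin{equation}\label{avoid}
\theta\notin V_i\quad\text{for all }i\in\mathbb Z.
\end{equation}

Suppose that $\ep\in\End_{R^q}(R)$ is an idempotent other than $0$ and $1$.
It extends to a $K^q$-linear endomorphism of the fraction field $K$, which
preserves every localization of $R$. Hence it acts $\MO_Y^q$-linearly on the
sheaf $\bigcup_{i\in\mathbb Z}I^i$ of functions with poles only along $E$.

\setcounter{step}{0}
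\begin{step}\label{s-filtration}
For every $i\in\mathbb Z$, we have $\ep(I^i)\subset I^i$, and $\ep$ acts on
$I^i/I^{i+1}$ by a constant $c_i\in\{0,1\}$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-filtration}]
Each $I^i$ is a coherent $\MO_Y^q$-module, and $\ep$ commutes with the $q$-th
power of a local equation of $E$. So there is an integer $j$ with
$\ep(I^i)\subset I^{i+j}$ for all $i$. As $\ep\neq 0$, we can take $j$ maximal.
The induced maps $\MO_E(i)\to\MO_E(i+j)$ are not all zero. They are
$\MO_E^q$-linear, hence they are differential operators.

A non-zero operator of order $l$ has a non-zero symbol in
$H^0(E,T_E^{\otimes l}(j))$. By (\ref{slope-T}), this group vanishes if $j<0$,
and also if $j=0$ and $l>0$. Thus $j\geq 0$, and $\ep$ acts on each $\MO_E(i)$
by an operator of order zero. This operator is an idempotent constant.
\end{proof}

\begin{step}\label{s-jump}
After replacing $\ep$ with $1-\ep$ if necessary, we have $c_i=1$ and
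$c_{i+1}=0$ for some $i$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-jump}]
If all the $c_i$ were $0$, then $\ep=\ep^N$ would send $\MO_Y$ into $I^N$ for
every $N$, so $\ep=0$. Likewise, if all the $c_i$ were $1$, then $1-\ep=0$.
Hence two consecutive $c_i$ differ.
\end{proof}

\begin{step}\label{s-class}
For this $i$, we have $\theta\in V_i$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-class}]
On $I^i/I^{i+2}$, the map $\ep$ kills $I^{i+1}/I^{i+2}$ and induces the identity
of the quotient. It therefore defines an $\MO_Y^q$-linear section
$$s\colon I^i/I^{i+1}\to I^i/I^{i+2}$$
of the projection.

Cover $E$ by finitely many affine open sets $U_\alpha$ along which $I$ has a
generator $t_\alpha$. Since $E$ is smooth, the surjection $\MO_Y/I^2\to\MO_E$
has a $k$-algebra section $r_\alpha$ over $U_\alpha$. The $r_\alpha$ split the
conormal sequence locally. So the derivations
$$\theta_{\alpha\beta}:=r_\beta-r_\alpha\colon\MO_E\to I/I^2$$
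form a cocycle which represents $\theta$ up to sign.

Define a second section over $U_\alpha$ by
$s_\alpha(a\,t_\alpha^i):=r_\alpha(a)t_\alpha^i$ for $a\in\MO_E$. If
$b\in\MO_Y$ has image $\bar b\in\MO_E$, then $b^q\equiv r_\alpha(\bar b)^q$
modulo $I^2$. Hence $s_\alpha$ is $\MO_Y^q$-linear, and
$$Q_\alpha:=s-s_\alpha\colon\MO_E(i)\to\MO_E(i+1)$$
is a section of $\MD_i$ over $U_\alpha$. For local sections $a$ of $\MO_E$ and
$\sigma$ of $\MO_E(i)$, we have $s_\alpha(a\sigma)=r_\alpha(a)s_\alpha(\sigma)$,
so that
$$(s_\beta-s_\alpha)(a\sigma)
=a\,(s_\beta-s_\alpha)(\sigma)+\theta_{\alpha\beta}(a)\,\sigma.$$
This says that $Q_\alpha-Q_\beta=s_\beta-s_\alpha$ has order at most one, with
symbol $\theta_{\alpha\beta}$. Consequently the $Q_\alpha$ glue to a global
section of $\MD_i/\MD_i^{\leq 1}$, and the connecting map sends it to
$\pm\theta$.
\end{proof}

Step~\ref{s-class} contradicts (\ref{avoid}), so no such $\ep$ exists.
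\end{proof}

In the next statement, ``general'' means that $f_m$ is general, that $f_{m+1}$
is general once $f_m$ is chosen, and that the higher terms are arbitrary.

\begin{cor}\label{dichotomy}
Let $d\geq 2$ and $m\geq 1$. For a general $f=f_m+f_{m+1}+\cdots$ and
$R=k[[x_0,\dots,x_d]]/(f)$, these three conditions are equivalent.
\begin{enumerate}
\item $m\leq d+1$.
\item $R$ is $F$-pure.
\item $F^e_*R$ is decomposable for some $e\in\mathbb Z_{>0}$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose (1). The condition $f_m^{p-1}\notin(x_0^p,\dots,x_d^p)$ is open and is
satisfied by $x_0\cdots x_{m-1}$. It implies
$f^{p-1}\notin(x_0^p,\dots,x_d^p)$, so Fedder's criterion \cite{Fedder} gives
(2). If (2) holds, then $R$ is a direct summand of $F_*R$, which has rank
$p^d>1$. Finally, (3) implies (1) by Theorem~\ref{main1}.
\end{proof}

\section{On the summands of $F^e_*M$ for arbitrary modules}

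We now turn to modules of any rank. We first prove a criterion which is not
limited to hypersurfaces, and then check its hypothesis.

\subsection{A divisibility criterion}

\begin{thm}\label{criterion}
Let $R$ be a complete normal local domain of dimension $d\geq 2$ with
coefficient field $k$. Let $Y\to\Spec R$ be a projective birational morphism
from a regular scheme, which is an isomorphism over the punctured spectrum.
We make two assumptions.
\begin{itemize}
\item The reduced closed fibre $E$ is a smooth prime divisor, and $\MO_E(-E)$ is
ample.
\item The bundle $W:=T_Y(-E)|_E$ satisfies $L_{\max}(W)<0$ with respect to some
ample divisor on $E$.
\end{itemize}
Then, for every torsion-free $R$-module $M$ and every $e\in\mathbb Z_{>0}$, the
rank of each direct summand of $F^e_*M$ is divisible by $q^d$.
\end{thm}

\begin{proof}
Let $K$ be the fraction field of $R$ and let $\eta$ be the generic point of $E$.
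Write $O:=\MO_{Y,\eta}$, let $\kappa=k(E)$ be its residue field, and let $t$
denote a local equation of $E$.

Fix an idempotent $\ep\in\End_{R^q}(M)$ and extend it to $V:=M\otimes_RK$. We
must show that $q^d$ divides $\dim_{K^q}\ep V$. Set
$$\widetilde V:=K\otimes_{K^q}V,$$
a vector space over $K$ through the first factor. There is an injective ring
homomorphism
$$\iota\colon\End_{K^q}(V)\to\End_K(\widetilde V),\qquad b\mapsto 1\otimes b.$$
Put $\tilde\ep:=\iota(\ep)$. The ring $K\otimes_{K^q}K$ also acts $K$-linearly
on $\widetilde V$.

Regard $\MO_Y\otimes_{\MO_Y^q}\MO_Y$ as an $\MO_Y$-algebra through the first
factor, and let $\MI$ be the kernel of its multiplication map to $\MO_Y$. Define
$$\MJ:=\sum_{l\geq 1}\MI^l(lE)\subset K\otimes_{K^q}K.$$
(This rescaling of jets is an algebraic counterpart of the $0$-calculus of
\cite{MM}.) The sheaf $\MJ$ is closed under multiplication, is nilpotent, and
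equals $\MI$ outside $E$.

\setcounter{step}{0}
\begin{step}\label{t-jets}
The sheaf $\MJ$ is locally free, and $L_{\max}(\MJ^\vee|_E)<0$.
\end{step}

\begin{proof}[Proof of Step~\ref{t-jets}]
Choose regular parameters $y_1,\dots,y_d$ at a closed point of $Y$. Near this
point, the monomials $y^\alpha$ with $0\leq\alpha_i<q$ form a basis of $\MO_Y$
over $\MO_Y^q$. With $\xi_i:=1\otimes y_i-y_i\otimes 1$, we get
$$\MO_Y\otimes_{\MO_Y^q}\MO_Y=\MO_Y[\xi_1,\dots,\xi_d]/(\xi_1^q,\dots,\xi_d^q).$$
Hence $\MJ$ has the local basis $t^{-|\alpha|}\xi^\alpha$, where $\alpha\neq 0$
and $0\leq\alpha_i<q$.

Filter $\MJ$ by the subsheaves $\sum_{l'\geq l}\MI^{l'}(l'E)$. The $l$-th graded
piece is $(\MI^l/\MI^{l+1})(lE)$. As $\MI/\MI^2\simeq\Omega_Y$, this is a locally
free quotient of $\Omega_Y(E)^{\otimes l}$. So $\MJ^\vee|_E$ is an iterated
extension of subbundles of the $W^{\otimes l}$ with $l\geq 1$, and
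Theorem~\ref{slopes}(2) applies.
\end{proof}

\begin{step}\label{t-charpoly}
Let $w\in\End_K(\widetilde V)$ be a word in $\tilde\ep$ and elements of
$\MJ_\eta$, with at least one letter in $\MJ_\eta$. Then all the non-leading
coefficients of the characteristic polynomial of $w$ lie in $tO$.
\end{step}

\begin{proof}[Proof of Step~\ref{t-charpoly}]
If $\tilde\ep$ does not occur in $w$, then $w$ is nilpotent. Otherwise, since a
cyclic rotation does not change the characteristic polynomial, we may suppose
$$w=\tilde\ep z_1\tilde\ep z_2\cdots\tilde\ep z_s,\qquad
s\geq 1,\quad z_i\in\MJ_\eta.$$
Let the $z_i$ vary in the generic fibre of $\MJ$. A non-leading coefficient of
the characteristic polynomial is then a homogeneous polynomial of some degree
$N\geq 1$ in $(z_1,\dots,z_s)$. In other words, it is a rational section $\chi$
of the vector bundle
$$\MG:=\Sym^N((\MJ^\vee)^{\oplus s})$$
on $Y$.

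Let $x\neq\eta$ be a point of codimension one, so that $\MO_{Y,x}$ is a
localization of $R$. The module $\MO_{Y,x}\otimes_{\MO_{Y,x}^q}M_x$ is a free
$\MO_{Y,x}$-lattice in $\widetilde V$. It is stable under $\tilde\ep$ and under
$\MJ_x=\MI_x$. Hence $\chi$ is regular at $x$.

Suppose $\chi\neq 0$, and let $j\in\mathbb Z$ be minimal with
$\chi\in H^0(Y,\MG(jE))$. Then $\chi$ restricts to a non-zero section of
$\MG|_E\otimes\MO_E(jE)$. By Step~\ref{t-jets} and Theorem~\ref{slopes}(3), we
have $L_{\max}(\MG|_E)<0$. Since $\MO_E(E)$ has negative degree, this forces
$j<0$. Thus $\chi$ takes values in $tO$ on $\MJ_\eta^{\oplus s}$.
\end{proof}

\begin{step}\label{t-order}
There are a subring $B\subset\End_{K^q}(V)$ and a two-sided ideal
$\mathfrak n\subset B$ with these properties.
\begin{enumerate}
\item[(a)] $B$ contains $O$ and is a finitely generated $O^q$-module.
\item[(b)] $\ep\in B$. For all $a\in K^\times$, we have $a^{-1}Ba=B$ and
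$a^{-1}\ep a-\ep\in\mathfrak n$.
\item[(c)] Some power of $\mathfrak n$ is contained in $t^qB$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Step~\ref{t-order}]
Let $\widetilde B\subset\End_K(\widetilde V)$ be the algebra generated by
$\tilde\ep$ and a basis of $\MJ_\eta$ over the ring of scalars $O$. By
Step~\ref{t-charpoly}, every word in these generators is integral over $O$. By
Theorem~\ref{Shirshov}, $\widetilde B$ is a finitely generated module over $O$,
hence also over $O^q$.

Let $\tilde{\mathfrak n}\subset\widetilde B$ be the two-sided ideal generated by
$\MJ_\eta$. It is spanned over $O$ by the words of Step~\ref{t-charpoly}. By the
Cayley--Hamilton theorem, these words are nilpotent in the finite-dimensional
$\kappa$-algebra $\widetilde B/t\widetilde B$. So Lemma~\ref{Wedderburn} shows
that a power of $\tilde{\mathfrak n}$ lies in $t\widetilde B$.

Set $B:=\iota^{-1}(\widetilde B)$ and
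$\mathfrak n:=\iota^{-1}(\tilde{\mathfrak n})$. Then $\iota(B)$ is an
$O^q$-submodule of $\widetilde B$, so $B$ is finitely generated. The Artin--Rees
lemma gives $\iota(B)\cap t^{qc}\widetilde B\subset\iota(t^qB)$ for $c\gg 0$,
which proves (c).

For $a\in K^\times$, viewed as an operator on $V$, we claim that
$$\iota(a)=a\,(1+z_a)\quad\text{with}\quad z_a\in\MJ_\eta.$$
Here $z_a=a^{-1}(1\otimes a-a\otimes 1)$. If $a\in O^\times$ or $a=t$, then
$z_a\in t^{-1}\MI_\eta\subset\MJ_\eta$. The general case follows because
$1+\MJ_\eta$ is a group. The claim shows that $O\subset B$, which gives (a). It
also shows that conjugation by $\iota(a)$ is conjugation by $1+z_a$, a unit of
$\widetilde B$ which is congruent to $1$ modulo $\tilde{\mathfrak n}$. This
gives (b).
\end{proof}

\begin{step}\label{t-count}
The dimension of $\ep V$ over $K^q$ is divisible by $q^d$.
\end{step}

\begin{proof}[Proof of Step~\ref{t-count}]
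Let $\Lambda\subset V$ be the $B$-submodule generated by a $K^q$-basis of $V$.
By (a), it is a lattice over the discrete valuation ring $O^q$, whose
uniformizer is $t^q$ and whose residue field is $\kappa^q$. By (b), each
$t^i\Lambda$ is a $B$-submodule. Taking ranks over $\kappa^q$, we have
\begin{align*}
\dim_{K^q}\ep V
&=\rank(\ep\mid\Lambda/t^q\Lambda)
=\sum_{i=0}^{q-1}\rank(\ep\mid t^i\Lambda/t^{i+1}\Lambda)\\
&=\sum_{i=0}^{q-1}\rank(t^{-i}\ep t^i\mid\Lambda/t\Lambda).
\end{align*}

Let $S_1,\dots,S_h$ be the composition factors of the $B$-module
$\Lambda/t\Lambda$. They are vector spaces over $\kappa$, because $O\subset B$.
By (c), they are annihilated by $\mathfrak n$. By (b), the operators
$a^{-1}\ep a$ and $\ep$ agree on each $S_j$, for every $a\in K^\times$. Taking
$a\in O^\times$, we see that $\ep$ is $\kappa$-linear on $S_j$. Taking $a=t^i$,
we see that the $q$ terms of the last sum are equal, as the rank of an
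idempotent is additive in exact sequences. Since $[\kappa:\kappa^q]=q^{d-1}$,
$$\dim_{K^q}\ep V=q\sum_{j=1}^h\dim_{\kappa^q}\ep S_j
=q^d\sum_{j=1}^h\dim_\kappa\ep S_j.\qedhere$$
\end{proof}

The summand of $F^e_*M$ defined by $\ep$ has rank $\dim_{K^q}\ep V$, so the
theorem follows from Step~\ref{t-count}.
\end{proof}

\subsection{Hypersurfaces}

To apply the criterion, we show that (\ref{W}) remains non-split after every
Frobenius pull-back.

\begin{prop}\label{negative}
In Notation~\ref{setting}, suppose that $m\geq 2d+1$, $(m,p)\neq(5,2)$ and
$f_{m+1}\notin J$. Then $L_{\max}(W)<0$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{no-hom}
\Hom(T_E,F^{e*}(T_E(1)))=0\quad\text{for all }e\geq 1.
\end{equation}
If $n=1$, this group is $H^0(E,\MO_E(m-3-q(m-4)))$. The twist is negative,
because either $m\geq 6$, or $m=5$ and $q\geq 3$.

If $n\geq 2$, then $m\geq 7$. The bundle $T_E(m-2)\simeq\Omega_E^{n-1}(n)$ is a
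quotient of $\Omega_\PP^{n-1}(n)$, so it is globally generated. A non-zero
homomorphism would therefore give a non-zero section of
$$(F^{e*}T_E)(q+m-2)\simeq(F^{e*}\Omega_E^{n-1})(s),\qquad s:=q(d+2-m)+m-2.$$
We have $(n-1)q-s=q(m-4)-(m-2)>0$, so Lemma~\ref{forms} rules this out. This
proves (\ref{no-hom}).

By Lemma~\ref{theta}(2), the sequence (\ref{W}) does not split. Suppose that its
pull-back by $F^e$ splits, with $e\geq 1$ minimal. Let
$\sigma\in H^0(E,F^{e*}W)$ be a lift of $1\in H^0(E,\MO_E)$, and let $\nabla$ be
the canonical connection on $F^*(F^{(e-1)*}W)$. As $\nabla 1=0$, the section
$\nabla\sigma$ lies in $F^{e*}(T_E(1))\otimes\Omega_E$. It vanishes by
(\ref{no-hom}). By Cartier descent, $\sigma$ comes from a section of
$F^{(e-1)*}W$ which lifts $1$, contrary to the minimality of $e$. So no
Frobenius pull-back of (\ref{W}) splits.

Now suppose $L_{\max}(W)\geq 0$. By Theorem~\ref{slopes}(1), some $F^{e*}W$ has a
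subsheaf $\MF\neq 0$ with $\deg\MF\geq 0$. By (\ref{slope-T}),
$$L_{\max}(T_E(1))=(2d-m)/n<0,$$
so every non-zero subsheaf of $F^{e*}(T_E(1))$ has negative degree. The image of
$\MF$ in $\MO_E$ has degree at most zero. Hence $\MF$ maps isomorphically onto an
ideal sheaf of degree zero. This splits the pull-back of (\ref{W}) outside a
subset of codimension two. The splitting extends over the smooth variety $E$,
which is a contradiction.
\end{proof}

Our second main result follows.

\begin{thm}\label{main2}
In Notation~\ref{setting}, suppose that $m\geq 2d+1$, $(m,p)\neq(5,2)$ and
$f_{m+1}\notin J$. Let $M$ be a torsion-free $R$-module and let
$e\in\mathbb Z_{>0}$. Then the rank of every direct summand of $F^e_*M$ is
divisible by $p^{ed}$, and $F^e_*M$ has at most $\rank M$ indecomposable
summands.
\end{thm}

\begin{proof}
Combine Theorem~\ref{criterion} and Proposition~\ref{negative}. For the last
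statement, note that $F^e_*M$ is torsion-free of rank $p^{ed}\rank M$.
\end{proof}

\begin{cor}\label{extension}
Let $R_1$ be a complete local domain of dimension $d\geq 2$ with coefficient
field $k$. There is a finite extension domain $R_2$ of $R_1$ such that every
torsion-free $R_2$-module $M$ has these two properties.
\begin{enumerate}
\item The number of indecomposable summands of $F^e_*M$ is bounded independently
of $e$.
\item For $e\gg 0$, all the Frobenius push-forwards of each indecomposable
summand of $F^e_*M$ are indecomposable.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a ring $R$ of dimension $d$ as in Theorem~\ref{main2}. Both $R$ and $R_1$
are finite extensions of $k[[y_1,\dots,y_d]]$. Embed them into an algebraic
closure of its fraction field, and let $R_2$ be the ring which they generate.
A torsion-free $R_2$-module $M$ is finitely generated and torsion-free over $R$,
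and a decomposition of $F^e_*M$ over $R_2$ is also one over $R$. So
Theorem~\ref{main2} gives (1). The number of summands is non-decreasing in $e$,
hence eventually constant, and this gives (2).
\end{proof}

The range of multiplicities in Theorem~\ref{main1} is optimal by
Corollary~\ref{dichotomy}. We have not determined the optimal range in
Theorem~\ref{main2}. The bundle $W$ has non-negative degree for $m\leq 2d$, so
Theorem~\ref{criterion} does not apply there.

\begin{ques}
Does $(**)$ hold for a general hypersurface singularity of dimension $d$ and
multiplicity $m$ when $d+2\leq m\leq 2d$?
\end{ques}

\end{document}
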